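\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hks}{h_{\operatorname{KS}}}
\newcommand{\Psc}{\mathcal{P}_{\operatorname{sc}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

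\title[The Lebesgue component of semiclassical measures]
{An elementary approach to the Lebesgue component of semiclassical measures for abelian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivi\`ere and Wolf showed that semiclassical measures of higher rank abelian groups of quantized toral automorphisms have a Lebesgue component of weight at least $1/2$ and a remainder of zero entropy, with a corresponding statement for reducible actions. Their proof rests on an entropy bound for semiclassical measures and on the rigidity theorem of Einsiedler and Lindenstrauss. We give a short proof that invokes neither. Both the weight and the vanishing of the entropy follow from one averaging lemma for the eigenvalues of the group. Two commuting matrices suffice to reach the exact constant $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

When the geodesic flow of a compact manifold is ergodic, almost all Laplace eigenfunctions equidistribute at high frequency~\cite{Sh,Ze,CdV}. The conjecture of Rudnick and Sarnak~\cite{RS} asks for the absence of exceptions in negative curvature. A recent survey is~\cite{No}.

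More is known for states that diagonalize several commuting operators. Hecke operators force equidistribution on compact arithmetic surfaces~\cite{Li}, and the invariant differential operators force a Haar component on some locally symmetric spaces of higher rank~\cite{AS}. Rivi\`ere and Wolf~\cite{RW} obtained results of the second kind for symplectic automorphisms of $\T^{2d}=\R^{2d}/\Z^{2d}$. The purpose of this article is to prove their theorems by elementary means.

\subsection{Quantum maps}

We keep the normalizations of~\cite{RW}. For each integer $\bN\geq1$, the quantization of the torus~\cite{HB,DJ} provides a Hilbert space $\mathcal H_\bN$ of dimension $(2\bN)^d$. On it act the Weyl quantization $\Op_\bN(a)$ of every $a\in\mathcal C^\infty(\T^{2d})$, with semiclassical parameter $(4\pi\bN)^{-1}$, and a unitary operator $M_\bN(\gamma)$ for every $\gamma\in\Sp(2d,\Z)$.

Let $\Lambda\leq\Sp(2d,\Z)$ be abelian. A probability measure $\mu$ on $\T^{2d}$ is a \emph{semiclassical measure} for $\Lambda$, written $\mu\in\Psc(\Lambda)$, if there are $\bN_k\to\infty$ and unit vectors $\psi_k\in\mathcal H_{\bN_k}$, each an eigenvector of all the $M_{\bN_k}(\gamma)$ with $\gamma\in\Lambda$, such that
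\begin{equation}\label{e:limit}
\forall a\in\mathcal C^\infty(\T^{2d}),\qquad
\langle\Op_{\bN_k}(a)\psi_k,\psi_k\rangle\longrightarrow\int a\,d\mu .
\end{equation}
Since $M_\bN$ is a projective representation, it is enough to impose the eigenvector condition on generators of $\Lambda$.

\subsection{Main results}

For a symplectic matrix $A$, let $2m(A)$ be the number of its real eigenvalues and $4l(A)$ the number of those lying neither on $\R$ nor on the unit circle. We call $A$ \emph{nondegenerate} if, its eigenvalues being listed with multiplicity, no ratio $\lambda_i/\lambda_j$ with $i\neq j$ is a root of unity. Kolmogorov--Sinai entropy is denoted by $\hks$.

\begin{theorem}\label{t:irreducible}
Let $A\in\Sp(2d,\Z)$ be nondegenerate, with characteristic polynomial irreducible over $\Q$ and with $m(A)+l(A)\geq2$. There is $B\in\Sp(2d,\Z)$ commuting with $A$ such that $M_\bN(A)$ and $M_\bN(B)$ commute for all $\bN$, and such that every $\mu\in\Psc(\langle A,B\rangle)$ has the form
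\[
\mu=\alpha\Leb_{\T^{2d}}+(1-\alpha)\nu,\qquad \alpha\geq\frac12,
\]
where $\nu$ is an invariant probability measure with $\hks(\nu,\gamma)=0$ for all $\gamma\in\langle A,B\rangle$.
\end{theorem}

The next statement concerns matrices that preserve two complementary rational Lagrangian subspaces.

\begin{theorem}\label{t:lagrangian}
Let $\tilde A\in\GL(d,\Z)$ have irreducible characteristic polynomial. Suppose that $A=\Diag(\tilde A,\tilde A^{-T})$ is nondegenerate and that\footnote{The number $m(A)+l(A)$ counts the eigenvalues of $\tilde A$ up to conjugation. The hypothesis printed in~\cite{RW}, namely $m(\tilde A)+l(\tilde A)\geq3$, implies ours.} $m(A)+l(A)\geq3$. There is $B=\Diag(\tilde B,\tilde B^{-T})$, with $\tilde B\in\GL(d,\Z)$ commuting with $\tilde A$, such that $M_\bN(A)$ and $M_\bN(B)$ commute for all $\bN$, and such that every $\mu\in\Psc(\langle A,B\rangle)$ is a convex combination
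\[
\mu=\alpha\Leb_{\T^{2d}}+\alpha_1\,\nu_1\otimes\Leb_{\T^d}+\alpha_2\Leb_{\T^d}\otimes\,\nu_2+\alpha_0\nu_0,
\qquad 2\alpha+\alpha_1+\alpha_2\geq1 .
\]
Here $\nu_0$, $\nu_1$, $\nu_2$ are invariant and have zero entropy under every element of $\langle A,B\rangle$, $\langle\tilde A,\tilde B\rangle$, $\langle\tilde A^T,\tilde B^T\rangle$ respectively.
\end{theorem}

These are the two theorems of~\cite[\S1.2]{RW}, except that the bounds there are $1/2-\varepsilon$ and $1-\varepsilon$, with $B$ depending on $\varepsilon$. Both follow from Theorem~\ref{t:general} below, which also contains the general reducible theorem of~\cite[\S4.3]{RW}.

\subsection{Comparison with earlier arguments}

The proof in~\cite{RW} has three ingredients: Rivi\`ere's lower bound on the entropy of semiclassical measures~\cite{Ri}, the classification of positive entropy measures by Einsiedler and Lindenstrauss~\cite{EL03,EL22}, and a determination of the centralizer of $A$. We do not use the first two, and we replace the third by a short lemma. Our tools are the basic rules of Weyl quantization, Dirichlet's unit theorem, van der Corput's lemma and textbook ergodic theory.

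The starting point is that, in higher rank, the eigenvalues of the elements of $\Lambda$ along a fixed eigendirection form a nondiscrete group. One can therefore average over an arc in its closure (Lemma~\ref{l:average}). This is the nonlacunarity exploited by Furstenberg~\cite{Fu} and Berend~\cite{Be}. We use it twice.

The first use gives the weight (Proposition~\ref{p:null}). Conjugation by $M_\bN(\gamma)$, with $\gamma$ of size $\bN$, turns a quantized Fourier mode into a macroscopic translation of phase space. The averaging lemma makes this translation equidistributed, and a null set hardly overlaps a typical translate of itself. It follows that null sets have mass at most $1/2$. Neither entropy nor rigidity enters this step. The idea of cutting an eigenstate in two and translating one piece at the Ehrenfest time is due to Faure and Nonnenmacher~\cite{FN}, after Bonechi and De Bi\`evre~\cite{BDB}. They applied it to the atomic part of $\mu$ for a single matrix; see also Brooks~\cite{Br}. The new point is that a second matrix lets one treat the whole singular part.

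The second use gives the vanishing of the entropy (Proposition~\ref{p:rigidity}). That proposition is a special case of the theorem of Einsiedler and Lindenstrauss, which extends work of Katok and Spatzier~\cite{KS}. We prove it directly, by averaging squared Fourier transforms of conditional measures over dilations. This device comes from the circle, and our model is Hochman's proof~\cite[\S3]{Ho} of Host's theorem~\cite{Host}. Related Fourier arguments appear in~\cite{BLMV,BJ} and, along central leaves of toral automorphisms, in~\cite{LS}. The proof is short because our groups have no positively proportional Lyapunov exponents. It does not give the full theorem of~\cite{EL22}.

\subsection{Organization of the article}

Section~\ref{s:reminder} lists the standard facts that we need. Section~\ref{s:centralizer} constructs the matrix $B$ and proves the averaging lemma. Section~\ref{s:null} bounds the mass of null sets. Section~\ref{s:rigidity} proves the rigidity statement and then the theorems.

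\section{Semiclassical measures and entropy}\label{s:reminder}

\subsection{Quantization on the torus}

Let $\omega((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$. We write the characters of $\T^{2d}$ as $e_n=e^{2\pi i\omega(n,\cdot)}$ with $n\in\Z^{2d}$, so that $e_n\circ\gamma^{-1}=e_{\gamma n}$ for $\gamma\in\Sp(2d,\Z)$. We need the following rules, and only for trigonometric polynomials $a,b$; see~\cite[\S2]{DJ} and, for the sign in (Q2), \cite[Ch.~4]{Fo}.
\begin{enumerate}[label=(Q\arabic*)]
\item One has $\Op_\bN(1)=\Id$ and $\Op_\bN(a)^*=\Op_\bN(\bar a)$. As $\bN\to\infty$,
\[
\|\Op_\bN(a)\Op_\bN(b)-\Op_\bN(ab)\|\to0,\qquad \|\Op_\bN(a)\|\leq\sup|a|+o(1).
\]
\item $M_\bN(\gamma\gamma')=\pm M_\bN(\gamma)M_\bN(\gamma')$ and $M_\bN(\gamma)\Op_\bN(a)M_\bN(\gamma)^{-1}=\Op_\bN(a\circ\gamma^{-1})$.
\item $\Op_\bN(e_n)$ is unitary and acts as the translation by $n/2\bN$:
\[
\Op_\bN(a)\Op_\bN(e_n)=\Op_\bN(e_n)\Op_\bN\big(a(\cdot+n/2\bN)\big).
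\]
\end{enumerate}
By (Q2), the elements of $\Psc(\Lambda)$ are $\Lambda$-invariant. If~\eqref{e:limit} holds and $t_k\to t$ in $\T^{2d}$, then (Q1) and the unitarity in (Q3) give
\begin{equation}\label{e:norms}
\big\|\Op_{\bN_k}\big(a(\cdot+t_k)\big)\Op_{\bN_k}(b)\psi_k\big\|\longrightarrow\|a(\cdot+t)\,b\|_{L^2(\mu)} .
\end{equation}

\subsection{A reminder on entropy}

Let $B$ be an automorphism of a torus. We use the following facts from~\cite{Wa,Pa}. Entropy does not increase on passing to a factor. The entropy of an integral of invariant measures is the integral of their entropies. Lebesgue measure is ergodic if no eigenvalue of $B$ is a root of unity, and it has positive entropy if some eigenvalue has modulus $>1$.

Finally, let $\nu$ be an invariant probability measure and $\mathcal Q$ a countable partition of finite entropy. Let $\nu_x$ be the conditional measures of $\nu$ with respect to the \emph{past} $\bigvee_{k\geq1}B^k\mathcal Q$, and set $J(x)=-\log\nu_x(\mathcal Q(x))\geq 0$. Then $\hks(\nu,B,\mathcal Q)=\int J\,d\nu$, and the chain rule gives, almost everywhere,
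\begin{equation}\label{e:chain}
\sum_{k=0}^{T-1}J(B^kx)=-\log\nu_x\Big(\bigcap_{k=0}^{T-1}B^{-k}\mathcal Q(B^kx)\Big)\leq-\log\nu_x(\{x\}).
\end{equation}

\section{Centralizers and Lyapunov exponents}\label{s:centralizer}

\subsection{Conventions}

From now on $A\in\Sp(2d,\Z)$ satisfies the following hypothesis.
\begin{enumerate}[label=(H)]
\item $A$ is nondegenerate, and every irreducible factor of its characteristic polynomial has at least three roots off the unit circle, two conjugate roots counting as one.
\end{enumerate}
In particular the eigenvalues are simple. Thus $\Q^{2d}$ is the direct sum of a finite family $\cU$ of irreducible $A$-invariant subspaces, which we call \emph{blocks}. For $U\in\cU$, let $U^*$ be the block whose eigenvalues are the inverses of those of $U$.

If $U=U^*$, the number of roots counted in (H) is $2m(A|_U)+2l(A|_U)$. If $U\neq U^*$, then $U$ has no eigenvalue of modulus one, and this number is $m(A|_{U\oplus U^*})+l(A|_{U\oplus U^*})$. So (H) asks that $m+l\geq2$ on $U$ in the first case and that $m+l\geq3$ on $U\oplus U^*$ in the second. These are exactly the assumptions of the general theorem of~\cite[\S4.3]{RW}.

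For $I\subset\cU$, let $T_I\leq\T^{2d}$ be the subtorus spanned by the blocks in $I$, and write $T_U=T_{\{U\}}$. Let
\[
\pi_U:\T^{2d}\to X_U\coloneqq\T^{2d}/T_{\cU\setminus\{U\}}
\]
be the quotient map. Eigenvectors with eigenvalues $\lambda,\lambda'$ are $\omega$-orthogonal unless $\lambda\lambda'=1$. Hence the characters of $X_U$ are the $e_n$ with $n\in U^*\cap\Z^{2d}$. For $n\neq0$ they are nontrivial on $T_U$.

Every element $\gamma$ of the centralizer $\Sp(2d,\Z)_A$ of $A$ equals $p(A)$ for some $p\in\Q[X]$, so this group is abelian. For an eigenvalue $\lambda$ of $A$ we set
\[
\lambda(\gamma)=p(\lambda),\qquad\chi_\lambda(\gamma)=\log|\lambda(\gamma)| .
\]
As $\gamma$ is symplectic, $p(\lambda)p(1/\lambda)=1$. Thus $\chi_{1/\lambda}=-\chi_\lambda$, and $\chi_\lambda=0$ if $|\lambda|=1$.

Let $E_\lambda\subset\R^{2d}$ be the real eigenline or eigenplane attached to $\{\lambda,\bar\lambda\}$, and let $P_\lambda$ be the spectral projector onto it. We view $E_\lambda$ as a line over $\K_\lambda=\R(\lambda)\in\{\R,\C\}$, on which $\gamma$ acts as the scalar $\lambda(\gamma)$. If $\lambda$ belongs to the block $U$, then:
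\begin{enumerate}[label=(\alph*)]
\item $\lambda(\gamma)$ determines $\gamma|_U$;
\item $P_\lambda n\neq0$ for every $n\in U\setminus\{0\}$;
\item a character that is nontrivial on $T_U$ is nontrivial on $E_\lambda$.
\end{enumerate}
Indeed, (a) holds because $\Q[A|_U]$ is a field. The vectors of $U$ killed by $P_\lambda$ form a proper invariant subspace of $U$, which gives (b). The rational linear forms on $U$ that kill $E_\lambda$ form a proper invariant subspace of the dual of $U$, which gives (c).

\subsection{Separating matrices}

\begin{definition}
A matrix $B\in\Sp(2d,\Z)_A$ is \emph{separating} if the numbers $\chi_\lambda(B)/\log|\lambda|$ are pairwise distinct, where $\lambda$ runs over the eigenvalues of $A$ with $|\lambda|>1$ and $\operatorname{Im}\lambda\geq0$. A subgroup $\Lambda\leq\Sp(2d,\Z)_A$ is \emph{separating} if it contains a separating matrix and a positive power of $A$.
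\end{definition}

Evaluating on these two elements and using $\chi_{1/\lambda}=-\chi_\lambda$, we see that a separating group $\Lambda$ has the following property.
\begin{enumerate}[label=(S)]
\item The functionals $\chi_\lambda|_\Lambda$ with $|\lambda|\neq1$, taken one for each space $E_\lambda$, are nonzero, and none is a positive multiple of another.
\end{enumerate}
We shall use three times that \emph{finitely many nonzero homomorphisms from an abelian group to $\R$ are all nonzero at some common element}. This follows by induction on their number, considering $\gamma^k\gamma'$ for large $k$.

\begin{lemma}\label{l:separating}
Separating matrices exist. Consequently, every subgroup of finite index in $\Sp(2d,\Z)_A$ is separating.
\end{lemma}

\begin{proof}
The ring $\Z[A]$ has finite index $q$ in the product $\mathcal O$ of the rings of integers of the fields $\Q[A|_U]$. Each unit of $\mathcal O$ has a power congruent to $1$ modulo $q\mathcal O$, and this power is a unit of $\Z[A]$. For $u=p(A)\in\Z[A]^\times$ put $y_\lambda=\log|p(\lambda)|$. By Dirichlet's unit theorem~\cite[\S I.7]{Ne}, these vectors $y$ span the space $Y$ of real vectors that satisfy $y_{\bar\lambda}=y_\lambda$ and have zero sum over the eigenvalues of each block.

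The $\omega$-adjoint $u^*=p(A^{-1})$ is also a unit of $\Z[A]$, since $A^{-1}\in\Z[A]$. Hence $B=u(u^*)^{-1}$ lies in $\Sp(2d,\Z)_A$, and $\chi_\lambda(B)=y_\lambda-y_{1/\lambda}$. It therefore suffices to show, for nonconjugate $\lambda\neq\lambda'$ of modulus $>1$, that the linear form
\[
y\longmapsto\frac{y_\lambda-y_{1/\lambda}}{\log|\lambda|}-\frac{y_{\lambda'}-y_{1/\lambda'}}{\log|\lambda'|}
\]
is nonzero on $Y$. Choose an eigenvalue $\kappa$ in the block $U$ of $\lambda$ that is neither equal nor conjugate to any of $\lambda,\lambda',1/\lambda'$. If $U=U^*$, take $\kappa=1/\lambda$. Otherwise $U$ contains at most one of $\lambda'$ and $1/\lambda'$, and (H) provides $\kappa$. The form is positive on a vector of $Y$ that is positive at $\lambda,\bar\lambda$, negative at $\kappa,\bar\kappa$ and zero elsewhere.

The last assertion holds because positive powers of a separating matrix are separating.
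\end{proof}

\subsection{Averaging along an eigendirection}

In the rest of the article, $\Lambda$ is a separating group and $G_\lambda$ is the closure of $\lambda(\Lambda)$ in $\K_\lambda^\times$.

\begin{lemma}\label{l:average}
Let $\lambda$ be an eigenvalue in the block $U$ with $|\lambda|\neq1$. There are probability measures $\rho_j$ on $G_\lambda$ such that
\[
\lim_{j\to\infty}\int e_n(zv)\,d\rho_j(z)=0
\]
for every $v\in E_\lambda\setminus\{0\}$ and every character $e_n$ that is nontrivial on $T_U$.
\end{lemma}

\begin{proof}
By (H) and (S), two of the functionals $\chi_{\lambda'}|_\Lambda$ coming from $U$ are linearly independent. By (a) they factor through $\lambda(\Lambda)$, so this group contains a copy of $\Z^2$. It is therefore not discrete in $\C^\times\simeq\R\times\mathbb S^1$, and $G_\lambda$ contains a one-parameter group $\{e^{ct}:t\in\R\}$ with $c\in\K_\lambda\setminus\{0\}$.

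If $\lambda\notin\R$, we may take $c\notin\R$. Indeed, if $G_\lambda$ contains $\R_{>0}$, then it contains a positive power of $\lambda/|\lambda|$. This number has infinite order by nondegeneracy, so $G_\lambda$ contains the unit circle.

Let $\rho$ be the image under $t\mapsto e^{ct}$ of a smooth compactly supported probability density on $\R$. Then
\[
\hat\rho(w)\coloneqq\int e^{i\operatorname{Re}(wz)}\,d\rho(z)\longrightarrow0\qquad\text{as }w\to\infty\text{ in }\K_\lambda .
\]
For $\K_\lambda=\R$ this is the Riemann--Lebesgue lemma. For $\K_\lambda=\C$, the derivatives $ce^{ct}$ and $c^2e^{ct}$ are linearly independent over $\R$. So $\rho$ is a smooth measure on an arc of nonzero curvature, and van der Corput's lemma gives $\hat\rho(w)=O(|w|^{-1/2})$~\cite[Ch.~VIII]{St}.

Pick $z_1\in G_\lambda$ with $|z_1|>1$, and let $\rho_j$ be the image of $\rho$ under multiplication by $z_1^j$. By (c), $e_n(zv)=e^{i\operatorname{Re}(wz)}$ for some $w\in\K_\lambda\setminus\{0\}$. The integral in the statement is then $\hat\rho(wz_1^j)$, which tends to $0$.
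\end{proof}

\section{The mass of Lebesgue null sets}\label{s:null}

This section contains the only quantum step of the proof. Functions on the quotients $X_U$ are also regarded as functions on $\T^{2d}$.

\begin{proposition}\label{p:null}
Let $\mu\in\Psc(\Lambda)$ and $U\in\cU$. If $Z\subset X_U$ and $Z'\subset X_{U^*}$ are Borel sets of zero Lebesgue measure, then
\[
\mu(\pi_U^{-1}Z)+\mu(\pi_{U^*}^{-1}Z')\leq1 .
\]
\end{proposition}

\begin{proof}
Let $\psi_k$ be joint eigenvectors satisfying~\eqref{e:limit}. We omit the index $\bN_k$ on operators.

\emph{Step 1: the Ehrenfest time.} By (S), there is $C\in\Lambda$ on which the functionals listed in (S) take distinct nonzero values. After replacing $C$ by $C^{-1}$ if necessary, the spectral radius of $C|_U$ is $>1$, and it is attained on a single space $E_\lambda$. Choose integers $t_k$ with $|\lambda(C)|^{t_k}/2\bN_k\in[1,|\lambda(C)|)$. Along a subsequence, $\lambda(C)^{t_k}/2\bN_k$ tends to some $z_0\neq0$. Fix $\gamma\in\Lambda$ and set $\gamma_k=\gamma C^{t_k}$. For all $n\in U$,
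\begin{equation}\label{e:ehrenfest}
\frac{\gamma_kn}{2\bN_k}\longrightarrow\lambda(\gamma)v_n,\qquad v_n\coloneqq z_0P_\lambda n .
\end{equation}
By (b), $v_n\neq0$ when $n\neq0$.

\emph{Step 2: cutting the eigenstate.} Let $f$ and $g$ be trigonometric polynomials on $X_U$ and $X_{U^*}$ respectively, with values in $[0,1]$. Write $g^2=\sum_nc_ne_n$, a finite sum over $n\in U\cap\Z^{2d}$. Put
\[
R_k=M(\gamma_k)\Op(g)M(\gamma_k)^{-1},\qquad\varphi_k=\Op(f)\psi_k .
\]
Since $\psi_k$ is an eigenvector of $M(\gamma_k)$, we have $\|R_k\psi_k\|=\|\Op(g)\psi_k\|\to\|g\|_{L^2(\mu)}$. Also $\|R_k\|\leq1+o(1)$. Splitting $\psi_k=\Op(1-f)\psi_k+\varphi_k$ thus gives
\[
\|g\|_{L^2(\mu)}\leq\|1-f\|_{L^2(\mu)}+\limsup_{k\to\infty}\|R_k\varphi_k\| .
\]
By (Q1) and (Q2),
\[
\|R_k\varphi_k\|^2=\sum_nc_n\langle\Op(e_{\gamma_kn})\varphi_k,\varphi_k\rangle+o(1).
\]
For any $n'\in\Z^{2d}$, (Q3) and the Cauchy--Schwarz inequality give
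\[
|\langle\Op(e_{n'})\varphi_k,\varphi_k\rangle|
=|\langle\Op(f)\Op(e_{n'})\varphi_k,\psi_k\rangle|
\leq\big\|\Op\big(f(\cdot+n'/2\bN_k)\big)\Op(f)\psi_k\big\| .
\]
Take $n'=\gamma_kn$ and apply~\eqref{e:norms} and~\eqref{e:ehrenfest}. With $\Phi(t)\coloneqq\int f(x+t)^2f(x)^2\,d\mu(x)$, we obtain
\begin{equation}\label{e:key}
\|g\|_{L^2(\mu)}\leq\|1-f\|_{L^2(\mu)}+\Big(\sum_n|c_n|\,\Phi(zv_n)^{1/2}\Big)^{1/2}
\end{equation}
for $z=\lambda(\gamma)$. As $\gamma$ is arbitrary and $\Phi$ is continuous, \eqref{e:key} holds for all $z\in G_\lambda$.

\emph{Step 3: averaging.} The function $\Phi$ is a trigonometric polynomial on $X_U$ with values in $[0,1]$, and its mean is at most $\|f\|^2_{L^2(\Leb)}$. For $n\neq0$, Lemma~\ref{l:average} shows that $\int\Phi(zv_n)\,d\rho_j(z)$ tends to this mean. Integrate~\eqref{e:key} against $\rho_j$, use the concavity of the square root, and let $j\to\infty$. Since $c_0=\|g\|^2_{L^2(\Leb)}$, the result is
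\[
\|g\|_{L^2(\mu)}\leq\|1-f\|_{L^2(\mu)}+\Big(\|g\|^2_{L^2(\Leb)}+\|f\|_{L^2(\Leb)}\sum_{n\neq0}|c_n|\Big)^{1/2}.
\]
Keeping $g$ fixed, let $f$ tend to $\mathbf 1_Z$ in $L^2((\pi_U)_*\mu+\Leb)$. This gives
\[
\|g\|_{L^2(\mu)}\leq\big(1-\mu(\pi_U^{-1}Z)\big)^{1/2}+\|g\|_{L^2(\Leb)} .
\]
Now let $g$ tend to $\mathbf 1_{Z'}$ in $L^2((\pi_{U^*})_*\mu+\Leb)$, and take squares.
\end{proof}

\begin{remark}
If the characteristic polynomial of $A$ is irreducible, the choice $Z=Z'$ shows that the singular part of $\mu$ has mass at most $1/2$. The absolutely continuous part is invariant, hence a multiple of $\Leb$ by ergodicity. So the bound $\alpha\geq1/2$ is already proved at this point.
\end{remark}

\section{Rigidity of separating actions on tori}\label{s:rigidity}

\subsection{Thin sets and entropy}

Let $X=V/\Gamma$ be a torus and $F\subset V$ a linear subspace. A Borel subset of $X$ is \emph{$F$-thin} if its preimage in $V$ meets every coset of $F$ in an at most countable set. Countable unions of $F$-thin sets are $F$-thin, and so are their images under automorphisms that preserve $F$.

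The next lemma is a known and easy case of the theory of Ledrappier and Young~\cite{LY}. We include a proof, using a partition in the style of Ma\~n\'e~\cite{Ma}.

\begin{lemma}\label{l:thin}
Let $B$ be an automorphism of $X$ that is diagonalizable over $\C$, and let $E^u\subset V$ be the sum of its eigenspaces of modulus $>1$. If an invariant probability measure $\nu$ is carried by an $E^u$-thin set, then $\hks(\nu,B)=0$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is ergodic for $B$. We may also assume that it has no atoms, since otherwise it lives on a finite orbit. Fix a norm on $V$, and choose $\delta>0$ such that $\Gamma$ has no nonzero vector of norm less than $(1+\|B^{-1}\|)\delta$. It suffices to prove that $\hks(\nu,B,\mathcal P)=0$ for every finite partition $\mathcal P$ with cells of diameter $<\delta$.

Take concentric balls $O_1\supset O_2\supset\cdots$ with radii tending to $0$ and $0<\nu(O_j)\leq2^{-j}$. The countable partition $\mathcal Q$ generated by $\mathcal P$ and these balls has finite entropy. By ergodicity, the backward orbit of almost every $x$ visits every $O_j$.

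Let $x$ be such a point, and let $x'$ lie in the same atom of the past of $\mathcal Q$. For $k\geq1$, let $v_k\in V$ be a shortest lift of $B^{-k}(x'-x)$. Then $|v_k|<\delta$, so $v_{k+1}=B^{-1}v_k$ by the choice of $\delta$. The visits to the balls force $\inf_k|v_k|=0$. As $B$ is diagonalizable, this implies $v_1\in E^u$, and hence $x'\in x+E^u$.

Almost every conditional measure $\nu_x$ is therefore carried by the intersection of $x+E^u$ with an $E^u$-thin set, which is countable. Thus $\nu_x(\{x\})>0$ for almost every $x$. By~\eqref{e:chain}, the Birkhoff sums of $J$ are bounded along almost every orbit. Hence $\hks(\nu,B,\mathcal P)\leq\hks(\nu,B,\mathcal Q)=\int J\,d\nu=0$.
\end{proof}

\subsection{Ergodic measures}

As in~\cite{RW}, a probability measure on $\T^{2d}$ is \emph{$(T_I,\Lambda)$-admissible} if it is invariant under $\Lambda$ and under translation by $T_I$, and if its image on $\T^{2d}/T_I$ has zero entropy for every element of $\Lambda$.

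\begin{proposition}\label{p:rigidity}
Let $\nu$ be a $\Lambda$-ergodic probability measure on $\T^{2d}$, and let $I(\nu)$ be the set of blocks $U$ such that $\nu$ is $T_U$-invariant. Then $\nu$ is $(T_{I(\nu)},\Lambda)$-admissible.
\end{proposition}

\begin{proof}
Put $I=I(\nu)$. Write $X=\T^{2d}/T_I=V/\Gamma$, where $V$ is the real span of the blocks outside $I$, and let $\bar\nu$ be the image of $\nu$ on $X$. Suppose that $\hks(\bar\nu,B)>0$ for some $B\in\Lambda$.

\emph{Step 1: a flag.} Let $E_{\lambda_1},\dots,E_{\lambda_p}$ be the eigenspaces in $V$ that are expanded by $B$. By (S), the functionals $\chi_{\lambda_i}/\chi_{\lambda_i}(B)$ are distinct. So there is $C\in\Lambda$ on which they take distinct values $s_i$, and we number the eigenspaces so that $s_1<\dots<s_p$. Set $F_i=E_{\lambda_1}\oplus\dots\oplus E_{\lambda_i}$ and $F_0=\{0\}$.

The union of the $\Lambda$-images of an $F_i$-thin set is $F_i$-thin. By ergodicity, $\bar\nu$ is either carried by an $F_i$-thin set or vanishes on all such sets. The first alternative holds for $i=0$, and it fails for $i=p$ by Lemma~\ref{l:thin}. Fix the least $i$ for which it fails. Write $\lambda=\lambda_i$, and let $U\notin I$ be the block of $\lambda$.

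For $\gamma_k=C^kB^{-\lfloor ks_i\rfloor}$ we have
\[
\chi_{\lambda_j}(\gamma_k)=\chi_{\lambda_j}(B)\big(ks_j-\lfloor ks_i\rfloor\big).
\]
This is bounded for $j=i$ and tends to $-\infty$ for $j<i$. Along a subsequence, therefore,
\begin{equation}\label{e:projector}
\gamma_k|_{F_i}\longrightarrow z_0P_\lambda|_{F_i}\qquad\text{for some }z_0\in G_\lambda .
\end{equation}

\emph{Step 2: conditional measures.} Lift $\bar\nu$ to a Borel fundamental domain in $V$. Disintegrate it along the projection $V\to V/F_i$ as $\int\nu_y\,d\sigma(y)$, with $\nu_y$ a probability measure on the coset $y$. The atoms of the measures $\nu_y$ together form a Borel set whose image in $X$ is $F_i$-thin, hence $\bar\nu$-null. So almost every $\nu_y$ is atomless. Almost every $\nu_y$ is also carried by the preimage of an $F_{i-1}$-thin set, and thus gives zero mass to each coset of $F_{i-1}$.

Let $\theta$ be the law of $x-x'$ when $(x,x')$ has law $\int\nu_y\otimes\nu_y\,d\sigma(y)$. By the above, $\theta$ is carried by $F_i\setminus F_{i-1}$. In particular $P_\lambda v\neq0$ for $\theta$-almost every $v$.

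\emph{Step 3: averaging.} Let $e_n$ be a character of $X$ that is nontrivial on $T_U$. For $\gamma\in\Lambda$, invariance and the Cauchy--Schwarz inequality give
\[
\Big|\int e_n\,d\nu\Big|^2=\Big|\int e_n(\gamma x)\,d\bar\nu(x)\Big|^2
\leq\int\Big|\int e_n(\gamma x)\,d\nu_y(x)\Big|^2d\sigma(y)=\int e_n(\gamma v)\,d\theta(v).
\]
Replace $\gamma$ by $\gamma\gamma_k$ and use~\eqref{e:projector}. We get
\[
\Big|\int e_n\,d\nu\Big|^2\leq\int e_n(zP_\lambda v)\,d\theta(v)
\]
for $z\in z_0\lambda(\Lambda)$, and then for all $z\in G_\lambda$ by continuity. Integrate against $\rho_j$. By Lemma~\ref{l:average} and dominated convergence the right side tends to $0$, so $\int e_n\,d\nu=0$.

The characters that are nontrivial on $T_I$ also have zero integral, by $T_I$-invariance. Hence $\int e_n\,d\nu=0$ for every character of $\T^{2d}$ that is nontrivial on $T_U$. This says that $\nu$ is $T_U$-invariant, which contradicts $U\notin I$.
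\end{proof}

\subsection{The general theorem}

\begin{theorem}\label{t:general}
Let $A\in\Sp(2d,\Z)$ satisfy \textup{(H)}. Let $\Lambda\leq\Sp(2d,\Z)_A$ be a separating subgroup, for instance any subgroup of finite index. Then every $\mu\in\Psc(\Lambda)$ is a convex combination $\mu=\sum_{I\subset\cU}\alpha_I\mu_I$, where $\mu_I$ is $(T_I,\Lambda)$-admissible and
\begin{equation}\label{e:weights}
\forall U\in\cU,\qquad\sum_{I\ni U}\alpha_I+\sum_{I\ni U^*}\alpha_I\geq1 .
\end{equation}
\end{theorem}

For $U=U^*$, \eqref{e:weights} reads $\sum_{I\ni U}\alpha_I\geq1/2$. For $U\neq U^*$, it says that the total weight of the sets $I$ containing both blocks, plus half the total weight of those containing exactly one, is at least $1/2$. These are the two inequalities of~\cite[\S4.3]{RW}.

\begin{proof}
Let $\mu=\int\nu\,d\tau(\nu)$ be the ergodic decomposition under $\Lambda$. The map $\nu\mapsto I(\nu)$ is Borel, since $T_U$-invariance is a closed condition. Put $\alpha_I=\tau\{\nu:I(\nu)=I\}$, and let $\mu_I$ be the average of the components with $I(\nu)=I$. If $\alpha_I=0$, let $\mu_I$ be the Haar measure of $T_I$. By Proposition~\ref{p:rigidity}, each $\mu_I$ is $(T_I,\Lambda)$-admissible.

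Let $A^q\in\Lambda$ with $q\geq1$. If $U\notin I$, then $\pi_U$ factors through $\T^{2d}/T_I$, so $(\pi_U)_*\mu_I$ has zero entropy for $A^q$. By (H), the eigenvalues of $A|_U$ are not roots of unity and one of them has modulus $>1$. Lebesgue measure on $X_U$ is thus ergodic for $A^q$ with positive entropy, and $(\pi_U)_*\mu_I$ must be singular with respect to it. Hence there is a Lebesgue null set $Z\subset X_U$ with $\mu(\pi_U^{-1}Z)\geq\sum_{I\not\ni U}\alpha_I$. The same holds for $U^*$, and Proposition~\ref{p:null} gives
\[
\sum_{I\not\ni U}\alpha_I+\sum_{I\not\ni U^*}\alpha_I\leq1 .
\]
This is~\eqref{e:weights}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:irreducible} and~\ref{t:lagrangian}]
In both cases (H) holds. Let $B_0$ be a separating matrix, given by Lemma~\ref{l:separating}, and set $B=B_0^2$. By (Q2), $M_\bN(A)$ and $M_\bN(B_0)$ commute up to sign, so $M_\bN(A)$ commutes with $M_\bN(B)=\pm M_\bN(B_0)^2$. Apply Theorem~\ref{t:general} to the separating group $\langle A,B\rangle$.

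In Theorem~\ref{t:irreducible} there is a single block $U=U^*$. Then $\mu_{\{U\}}=\Leb_{\T^{2d}}$, the measure $\nu=\mu_\emptyset$ has zero entropy, and~\eqref{e:weights} reads $2\alpha\geq1$.

In Theorem~\ref{t:lagrangian} the blocks are $U=\Q^d\times\{0\}$ and $U^*=\{0\}\times\Q^d$. The matrix $B$ preserves both and is symplectic, so it has the stated form. Admissibility means that
\[
\mu_{\{U,U^*\}}=\Leb_{\T^{2d}},\qquad\mu_{\{U^*\}}=\nu_1\otimes\Leb_{\T^d},\qquad
\mu_{\{U\}}=\Leb_{\T^d}\otimes\,\nu_2,\qquad\mu_\emptyset=\nu_0,
\]
with $\nu_0,\nu_1,\nu_2$ of zero entropy for the induced actions. Finally, \eqref{e:weights} reads $(\alpha+\alpha_2)+(\alpha+\alpha_1)\geq1$.
\end{proof}

\subsection{An example in the reducible case}

The statement printed in~\cite[\S4.3]{RW} calls the measures $\mu_I$ admissible for the whole centralizer. This has to be read as admissibility for $\Lambda$, which is what the argument there provides. When $\Lambda$ has finite index, every element of the centralizer has a power in $\Lambda$, to which the entropy assertion applies. Invariance under the whole centralizer, however, can fail.

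To see this, take $A$ as in Theorem~\ref{t:lagrangian}. Let $\Lambda$ consist of the squares of the elements of $\Sp(2d,\Z)_A$ congruent to $\Id$ modulo $3$. It has finite index, and its quantizations commute. Let $x_0\in\frac13\Z^d\setminus\Z^d$. When $3$ divides $\bN$, the Dirac comb on $x_0+\Z^d$ belongs to $\mathcal H_\bN$. It is a joint eigenvector, because $M_\bN(\Diag(\tilde B,\tilde B^{-T}))$ acts, up to a phase, by composition with $\tilde B^{-1}$. The resulting semiclassical measure is $\delta_{x_0}\otimes\Leb_{\T^d}$, which is not invariant under $-\Id$. This variant of an example recalled in~\cite[\S1.2]{RW} also gives equality in~\eqref{e:weights}.

\end{document}
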